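# Exact wave form of the coherent atom-molecule oscillations in the unitary Bose gas near a narrow Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atomic condensate quenched to a narrow Feshbach resonance develops coherent oscillations among condensed and non-condensed particles. These have been described by numerically integrating a truncated hierarchy of correlation functions. Here we solve the lattice-regularized two-channel model in the narrow-resonance limit, with no truncation and for any fixed number of cycles. The oscillations form a train of atomic revivals. Vacuum noise seeds only the first, and each later revival is seeded by the spatial variation of the preceding one. Successive profiles obey the Toda lattice equation, which determines all populations and momentum distributions. Every momentum shell has the same frequency, equal at leading order to the Feshbach scale $\alpha\sqrt n$ divided by a double logarithm of $E_F/\alpha\sqrt n$, up to an explicit constant. At unitarity, three-point correlations produce the non-condensed molecules, so Gaussian closures fail at leading order in this limit.

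---

*Introduction.* After a quench to a broad Feshbach resonance, a Bose gas evolves on the time scale set by the Fermi energy $E_F$ [1]. Near a narrow resonance of $^{133}$Cs it instead shows atom-molecule oscillations [2,3]. K. Wang *et al.* [4] found that condensates and finite-momentum particles share one frequency, and proposed a universal regime governed by the many-body Feshbach coupling $\alpha\sqrt n$. Their theory keeps all two-point correlations, discards three-point correlations, and is solved numerically.

Existing analytic results concern other situations. Pimenov and Mueller treated small oscillations about equilibrium [5]. Few-mode models show quantum revivals [6], and Xing and Ralph recently obtained every passage for three-mode parametric amplification [7]. Classical recurrences have been analyzed for seeds made of a few Fourier modes [8]. In the quenched gas, many modes are unstable and the depletion is of order one.

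In this paper we derive the oscillatory stage from the full Hamiltonian for $\alpha\sqrt n/E_F\to0$. We use several known ideas. The first revival follows the usual picture of a Gaussian seed growing out of an unstable state [9]. The step between revivals is a field version of the separatrix map [10]. Toda equations are known to govern nearly parallel layers in static problems [11]. Our quantum estimates build on the coherent-state method [12]. What is new is the law for all later revivals, and its proof for the many-body dynamics.

*Dynamical Framework.* We take the Hamiltonian of Ref. [4] in dimension $d\le3$, with $\hbar=1$ and $m_2=2m_1$:

$$
\hat H=\int d^dx\Big\{\sum_{\sigma=1,2}\Big[\hat\psi_\sigma^\dagger\Big(-\frac{\nabla^2}{2m_\sigma}+\nu\delta_{\sigma2}\Big)\hat\psi_\sigma+\frac{g_\sigma}{2}\hat\psi_\sigma^{\dagger2}\hat\psi_\sigma^2\Big]-\alpha\big(\hat\psi_1^{\dagger2}\hat\psi_2+\text{h.c.}\big)\Big\}. \tag{1}
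$$

The initial state is a coherent atomic condensate of density $n$. We write $\xi_\sigma=\langle\hat\psi_\sigma\rangle$ and $\hat\psi'_\sigma=\hat\psi_\sigma-\xi_\sigma$. The condensed and non-condensed densities are $c_\sigma=|\xi_\sigma|^2$ and $n_\sigma=\langle\hat\psi'^\dagger_\sigma\hat\psi'_\sigma\rangle$.

Let $\Omega=\alpha\sqrt{2n}$. We measure time in units of $1/\Omega$ and length in units of $l_\alpha=(2m_1\Omega)^{-1/2}$. The small parameter is $\varepsilon=1/(nl_\alpha^d)$, which equals $6\pi^2(\Omega/E_F)^{3/2}$ in three dimensions. Define $t_*$ as the large root of the first equation below, and set

$$
\varepsilon e^{2t_*}=128\,t_*^{d/4},\qquad \ell=t_*^{1/4},\qquad \eta=\ell^{-2},\qquad T=\ln(4/\eta). \tag{2}
$$

We regularize Eq. (1) on a periodic cubic lattice of any fixed spacing $\delta\le1$. Its side $L$ satisfies $L/\ell\to\infty$ and is at most some fixed power of $t_*$. The results depend on neither $\delta$ nor $L$. The couplings are

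$$
g_1n=\eta\gamma_1\Omega,\qquad g_2n=2\eta\gamma_2\Omega,\qquad \nu=g_1n-\tfrac14g_2n+\Omega\nu',\qquad \nu'=16[\kappa+o(1)]e^{-t_*}, \tag{3}
$$

where $\gamma_1,\gamma_2,\kappa$ are fixed real numbers. Thus the background interactions need only be logarithmically small, and $\kappa$ is the detuning from the mean-field-shifted resonance. In $d=3$ the cutoff shifts $\nu'$ by $O(\varepsilon)$, which leaves $\kappa$ unchanged. Unitarity without background scattering is therefore $\gamma_1=\gamma_2=\kappa=0$.

Put $\mu=\gamma_1/2+\gamma_2/4$, $\hat\psi_1=\sqrt n\,\hat a$ and $\hat\psi_2=i\sqrt{n/2}\,\hat b$. In the frame rotating with chemical potential $\eta\mu\Omega$, the classical equations associated with Eq. (1) are

$$
\begin{aligned}
\dot a&=i\Delta a-a^*b-i\eta(\gamma_1|a|^2-\mu)a,\\
\dot b&=\tfrac i2\Delta b+a^2-i\eta\gamma_2(|b|^2-1)b-i\nu'b,
\end{aligned} \tag{4}
$$

where $\Delta$ is the lattice Laplacian.

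*Three Evolutionary Stages.* Let $\phi_1(X)$ be the real stationary Gaussian field on $\mathbb R^d$ with mean $\kappa e^{-\mu^2/2}$ and covariance

$$
\int\frac{d^dK}{(2\pi)^d}\,S(K)\,e^{iK\cdot(X-X')},\qquad S(K)=e^{-(K^2-\mu)^2}. \tag{5}
$$

Define further fields by

$$
\phi_{j+1}=R_j\phi_j,\qquad R_j=R_{j-1}+\nabla^2\ln|\phi_j|,\qquad R_0=0. \tag{6}
$$

At any given point they are almost surely finite and nonzero. Finally, let

$$
A(y)=\frac{2y}{1+y^2},\qquad B(y)=\frac{1-y^2}{1+y^2},\qquad A_j=A(e^s\phi_j),\qquad B_j=B(e^s\phi_j).
$$

**Theorem.** *As $\varepsilon\to0$, the exact quantum evolution has the following properties.*

*(i) Uniformly for $0\le t\le t_*-T/2$, we have $c_1/n=\operatorname{sech}^2t+o(1)$, $2c_2/n=\tanh^2t+o(1)$ and $n_\sigma/n=o(1)$.*

*(ii) Fix any $j\ge1$ and let $t=t_*+(j-1)T+s$. Uniformly for $|s|\le T/2$, and for lattice points $x=\ell X$ with $X$ bounded,*

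$$
\begin{aligned}
c_1/n&=(\mathbb EA_j)^2+o(1),&\qquad \langle\hat a_x^\dagger\hat a_0\rangle&=\mathbb E[A_j(X)A_j(0)]+o(1),\\
2c_2/n&=(\mathbb EB_j)^2+o(1),& \langle\hat b_x^\dagger\hat b_0\rangle&=\mathbb E[B_j(X)B_j(0)]+o(1).
\end{aligned} \tag{7}
$$

*In particular, $n_1/n=\operatorname{Var}A_j+o(1)$ and $2n_2/n=\operatorname{Var}B_j+o(1)$.*

The proof is in the Supplement. Here we describe the mechanism.

In stage I the atoms convert along the familiar orbit $(a,b)=(\operatorname{sech}t,\tanh t)$. In stage II the molecular condensate amplifies vacuum noise at the rate $[1-(k^2-\eta\mu)^2]^{1/2}$. By time $t_*$ this selects the slowly varying seed $\phi_1(x/\ell)$. Each point then executes the pulse $(a,b)=(iA_1,B_1)$, delayed by $-\ln|\phi_1|$, and returns to a molecular state.

Stage III arises because neighboring points pulse at different times. The kinetic terms transfer energy between them, and pulse $j$ changes the local interaction energy by $2\eta\nabla^2\ln|\phi_j|$. The accumulated energy $2\eta R_j$ moves each point off the separatrix, so the next pulse follows after a time $T-\ln|R_j|$. This is Eq. (6). Equivalently,

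$$
\nabla^2\ln|\phi_j|=\frac{\phi_{j+1}}{\phi_j}-\frac{\phi_j}{\phi_{j-1}}, \tag{8}
$$

with the last term absent for $j=1$. Equation (8) is the Toda lattice equation, with the cycle number as the lattice index. It contains no parameters. Background scattering and detuning enter only through the statistics of $\phi_1$.

*Momentum Distributions and the Oscillation Frequency.* In revival $j$ the total atomic fraction tends to

$$
\mathbb E\operatorname{sech}^2\big(s+\ln|\phi_j|\big). \tag{9}
$$

This profile vanishes as $s\to\pm\infty$ and has area exactly 2 for every $j$. Successive revivals are separated by $T+O(1)$. In physical units the angular frequency is therefore

$$
\omega=\frac{2\pi\Omega}{T+O(1)}\simeq\frac{4\pi\sqrt2\;\alpha\sqrt n}{\ln\ln(1/\varepsilon)}. \tag{10}
$$

The single-scale universality proposed in Ref. [4] thus holds up to a double logarithm. In few-mode models the spacing instead grows as the logarithm of the particle number [7]. In the extended gas only the first wait, $t_*\simeq\frac12\ln(1/\varepsilon)$, is that long.

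By Eq. (7), the distributions of non-condensed atoms and molecules in $K=\ell k$ converge to the power spectra of $A_j$ and $B_j$. Every shell in $K$ is populated during each revival and empties between revivals. All shells of both species therefore share the frequency (10), as does the depletion of the molecular condensate.

The wave forms are finite-dimensional Gaussian integrals. For example, the second is given by Eq. (9) with

$$
\phi_2=\nabla^2\phi_1-|\nabla\phi_1|^2/\phi_1 .
$$

In one and two dimensions, the classical determinant solution of the Toda equation [13] gives every cycle at once:

$$
\phi_j=\tau_j/\tau_{j-1},\qquad \tau_j=\det\big(\partial_+^r\partial_-^{r'}\phi_1\big)_{0\le r,r'<j},\qquad \tau_0=1. \tag{11}
$$

Here $\partial_\pm=\partial_X$ for $d=1$, and $\partial_\pm=\partial_1\pm i\partial_2$ for $d=2$.

The theorem also tests the truncation. For $g_\sigma=0$ the exact equation for the non-condensed molecules, in physical units, is

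$$
\dot n_2=4\alpha\operatorname{Im}(\xi_1^*f_{12})+2\alpha\operatorname{Im}\langle\hat\psi_1'^\dagger\hat\psi_1'^\dagger\hat\psi_2'\rangle,\qquad f_{12}=\langle\hat\psi_1'^\dagger\hat\psi_2'\rangle. \tag{12}
$$

Reference [4] keeps only the first term, which is at most $4\alpha\sqrt{c_1n_1n_2}$. At $\kappa=0$ the symmetry $\phi_j\to-\phi_j$ gives $\mathbb EA_j=0$, so this term is $o(n\Omega)$ throughout every revival. Yet $n_2$ changes by order $n$ in a time of order $1/\Omega$. At unitarity, the three-point correlation therefore carries the entire leading-order current.

*Conclusion.* In the narrow-resonance limit the coherent oscillations follow from the full quantum dynamics. Their wave forms and momentum distributions are generated by a Toda lattice with a Gaussian first term.

The result is asymptotic. The cesium parameters of Ref. [4] give $\varepsilon\approx6$ and $\eta\approx0.8$, so we make no prediction for the measured 2 kHz frequency, nor for the accuracy of the truncation at those parameters. The theorem also leaves open a number of cycles growing with $1/\varepsilon$, and the infinite-volume limit at fixed $\varepsilon$.

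---

# Supplemental Material

## Theoretical Analysis

We first solve Eq. (4) with suitable random initial data (Secs. B and C). We then prove that the quantum state follows this ensemble (Sec. D).

### A. Notation and conservation laws

There are $M=(L/\delta)^d\le t_*^C$ sites and $\bar n=\delta^d/\varepsilon=e^{2t_*}t_*^{O(1)}$ atoms per site. Note that $t_*=e^{2T}/16$. Constants $C,c>0$ do not depend on $\varepsilon$. We write $\tilde O(f)$ for $O(T^Cf)$, and $O(\eta^\infty)$ for a quantity smaller than every power of $\eta$. The Euclidean norm over sites is $\|\cdot\|_2$.

Let $z=(a,b)=(u+iv,\,p+iq)$. Up to a constant, the rotating-frame Hamiltonian in units of $\Omega$ is the normal-ordered form of

$$
\bar n\sum_x\Big[-a^*\Delta a-\tfrac14b^*\Delta b+\mathcal E+\tfrac12\nu'|b|^2\Big],\qquad \mathcal E=h+\eta W,
$$

where

$$
h=\operatorname{Im}(a^{*2}b)=(u^2-v^2)q-2uvp,\qquad W=\tfrac12\gamma_1|a|^4-\mu|a|^2+\tfrac14\gamma_2(|b|^2-1)^2. \tag{S1}
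$$

The map $\mathcal G(a,b)=(ia,-b)$ is a symmetry of Eq. (4). The on-site terms of Eq. (4) conserve $\rho=|a|^2+|b|^2$, and for $\nu'=0$ they also conserve $\mathcal E$.

The current of $\rho$ across a bond $xy$ is at most $C(\rho_x+\rho_y)$. For $\tau\ge1$, the sum $\sum_xe^{-|x-x_0|/\tau}\rho_x$ therefore grows at a relative rate at most $C/\tau$. It follows that

$$
\sup_x\rho_x(t')\le C\tau^d\sup_x\rho_x(t)\qquad\text{for }t\le t'\le t+\tau. \tag{S2}
$$

### B. Generation of the Gaussian seed

Let $z^0(t)$ be the uniform solution with $\nu'=0$ that starts at $(1,0)$. It has $\rho=1$ and $\mathcal E=0$. With $y=|a^0|^2$ we find $W=\mu y(y-1)$, and hence

$$
\dot y^2=4y^2(1-y)\big[1-\eta^2\mu^2(1-y)\big],\qquad \ddot y(0)=-2 .
$$

Thus $z^0=(0,e^{i\vartheta})+O(e^{-3t/4})$, uniformly for small $\eta$. As $\eta\to0$ we have $\vartheta\to0$, and $z^0\to(\operatorname{sech}t,\tanh t)$ uniformly in $t$. A constant gauge rotation sets $\vartheta=0$.

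Let $\zeta,\zeta'$ be independent samples of the vacuum Wigner distribution. Their components are independent centered Gaussians, with variance $1/(4\bar n)$ for $u,v$ and $1/(2\bar n)$ for $p,q$. Let $Y(t)$ solve Eq. (4) linearized about $z^0$, with forcing $-i\nu'b^0$ and $Y(0)=\zeta$. For $t\ge t_0:=t_*/4$, let $z(t)$ solve the full Eq. (4) with

$$
z(t_0)=z^0(t_0)+Y(t_0)+\zeta'. \tag{S3}
$$

**Lemma 1.** *With probability tending to one, $\|z(t)-(0,1)\|_2\le\eta$ for $t_0\le t\le t_*-T^2$, and*

$$
z_x(t_*-T^2)=\Big(2e^{-T^2}(i\Phi+\eta\Phi')(x/\ell),\;1\Big)+e^{-T^2}O(\eta^\infty). \tag{S4}
$$

*Here $\Phi,\Phi'$ are smooth real Gaussian fields. They converge jointly in law, in $C^J$ of every ball and for every $J$, and the limit of $\Phi$ is $\phi_1$.*

*Proof.* **Linear growth.** Let $\omega_k$ be the symbol of $-\Delta$. The Fourier component $Y_k=(u,v,p,q)_k$ obeys $\dot Y_k=[\mathsf L_k+\mathsf R(t)]Y_k$ with $\mathsf R=O(e^{-3t/4})$. At $k=0$ we include $\nu'$ as a constant fifth component. The matrix $\mathsf L_k$ acts as

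$$
\dot u=-u+(\omega_k-\eta\mu)v,\quad \dot v=v-(\omega_k-\eta\mu)u,\quad \dot p=\tfrac12\omega_kq,\quad \dot q=-(\tfrac12\omega_k+2\eta\gamma_2)p .
$$

For $\omega_k>1/4$, Gronwall's inequality gives $|Y_k(t)|\le Ce^{(1-c)t}|Y_k(0)|$.

For $\omega_k\le1/4$, the top eigenvalue and its eigenvector are

$$
\lambda_k=\sqrt{1-(\omega_k-\eta\mu)^2},\qquad \mathsf e_k=\Big(\frac{\omega_k-\eta\mu}{1+\lambda_k},1,0,0\Big).
$$

On the complementary spectral subspace, $e^{\mathsf L_kt}=O(e^{t/4})$. Gronwall's inequality gives $|Y_k(t)|\le Ce^{\lambda_kt}|Y_k(0)|$, and Duhamel's formula then gives

$$
Y_k(t)=e^{\lambda_kt}\,\mathsf c_k\,\mathsf e_k+O(e^{t/2})|Y_k(0)|,\qquad \mathsf c_k=\tilde{\mathsf e}_k\cdot\Big[Y_k(0)+\int_0^\infty e^{-\lambda_kt}\,\mathsf RY_k\,dt\Big]. \tag{S5}
$$

Here $\tilde{\mathsf e}_k$ is the dual eigenvector. By dominated convergence, the linear functional $Y_k(0)\mapsto\mathsf c_k$ is continuous in $(\omega_k,\eta)$.

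To evaluate it at $\omega_k=\eta=0$, use $\dot v=p^0v-u^0q$ and $\dot q=2u^0v-\nu'p^0$, with $u^0=\operatorname{sech}t$ and $p^0=\tanh t$. These imply

$$
\frac{d}{dt}\big[(u^0)^2q-2u^0p^0v\big]=-\nu'(u^0)^2p^0 .
$$

Integrating over $t\ge0$ gives $e^{-t}v\to-q(0)/4+\nu'/8$.

**The limiting field.** At $t=t_*-T^2$, define $\Phi$ and $\Phi'$ by equating the Fourier sum of the leading terms of Eq. (S5) to $2e^{-T^2}(i\Phi+\eta\Phi')$. The mean of $\Phi$ is $[\kappa+o(1)]e^{(\lambda_0-1)t}$, which tends to $\kappa e^{-\mu^2/2}$. Its covariance is

$$
\frac{e^{2t_*}}{128M\bar n}\sum_{K=\ell k}\chi_k\,e^{2(\lambda_k-1)t}e^{iK\cdot(X-X')},
$$

where the factors $\chi_k$ are bounded and tend to one for bounded $K$. By Eq. (2), the prefactor is $(\ell/L)^d$.

Since $\eta^2t\to1$, the exponential tends to $S(K)$ and is bounded by $Ce^{-cK^4}$. The Riemann sum therefore converges to Eq. (5), together with all its derivatives. Sobolev embedding gives tightness in every local $C^J$ norm, and hence convergence in law. The field $\Phi'$ differs only by the multiplier $(\omega_k/\eta-\mu)/(1+\lambda_k)$, so the same argument applies to the pair.

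**Nonlinear corrections.** With probability tending to one, $\|\zeta\|_2+\|\zeta'\|_2\le t_*^Ce^{-t_*}$. Then $\|Y(t)\|_2\le t_*^Ce^{t-t_*}$. Put $\Xi=z-z^0-Y$. The Laplacians generate unitary groups, so while $\Xi$ is small and $t\le t_*-T^2$,

$$
\frac{d}{dt}\|\Xi\|_2\le\tfrac98\|\Xi\|_2+t_*^Ce^{2(t-t_*)} .
$$

Since $\Xi(t_0)=\zeta'$, this gives $\|\Xi\|_2\le t_*^C[e^{-5t_*/32}+e^{2(t-t_*)}]$, so $\Xi$ does stay small. At $t=t_*-T^2$ this bound is $e^{-T^2}O(\eta^\infty)$. The discarded parts of $Y$ and $z^0$ are $O(e^{-ct_*})$. ∎

### C. Derivation of the Toda law

This section is deterministic. In the variable $X=x/\ell$ write $\Delta=\eta D$. The difference operator $D$ is bounded from $C^{J+2}$ to $C^J$, and $D-\nabla^2=O(\eta)$ from $C^{J+4}$ to $C^J$. Let $P(y)=(iA(y),B(y))$.

Consider a sequence of lattice solutions $z(s)$ as $\varepsilon\to0$, and times $s=-\sigma$ with $\sigma\to\infty$ and $\sigma\le T^2$. We say that $z$ *enters a pulse with data $(\phi,R)$, to order $J$,* on a ball if at the lattice points of that ball

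$$
z(-\sigma)=P(e^{-\sigma}\varphi)+w+e^{-\sigma}O(\eta^\infty),
$$

where $\varphi$ is real and, in $C^J$ of the ball,

$$
\varphi\to\phi,\qquad w=\tilde O(\eta e^{-\sigma}),\qquad \frac{\mathcal E\big(P(e^{-\sigma}\varphi)+w\big)}{2\eta}\to R . \tag{S6}
$$

**Lemma 2.** *Suppose that $z$ enters a pulse in this sense, with $J\ge8$ and $\phi\ne0$ at the center of the ball. Suppose also that $\sup_x|z_x|\le T^C$ for $-\sigma\le s\le T$. Then there is $\sigma'=C'\ln T$ such that, on a smaller concentric ball:*

*(a) $z(s)-P(e^s\phi)\to0$ uniformly for $-\sigma\le s\le T-\sigma'$.*

*(b) $\mathcal Gz(T+\cdot)$ enters a pulse at $-\sigma'$, to order $J-8$, with data $(R'\phi,R')$, where $R'=R+\nabla^2\ln|\phi|$.*

*Proof.* By the symmetry $a\to-a$, and after shrinking the ball, we may assume $\phi\ge c>0$ on it. Choose a smooth cutoff $\chi$ supported in the ball and equal to one on a smaller ball $\mathcal B$. Put $\theta=\chi\ln\varphi$ and

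$$
P_s=P(e^{s+\theta})=\big(i\operatorname{sech}(s+\theta),\,-\tanh(s+\theta)\big).
$$

Let $Z(s,X)$ solve Eq. (4) with $\nu'=0$ for all $X\in\mathbb R^d$, starting from $Z(-\sigma)=P_{-\sigma}+\chi w$. We analyze $Z$ first and compare it with $z$ at the end.

**Step 1: a bound over the whole cycle.** Use the norm $\|f\|=\int(1+|K|)^{J-6}\,d|\hat f|(K)$, normalized so that $\|1\|=1$, and summed over the two components. It is submultiplicative, and $e^{is\Delta}$ preserves it. It dominates the $C^{J-6}$ norm. For functions that are constant outside a fixed ball, it is dominated by the $C^{J-2}$ norm.

The pulse $P_s$ solves Eq. (4) without the terms of order $\eta$, which include the Laplacians. Those terms vanish at $(0,\pm1)$, and $P_s$ lies within $Ce^{-|s|}$ of one of these two states. Let $r(s)=\|Z-P_s\|$. While $r\le1$, Duhamel's formula gives

$$
r(s)\le r(-\sigma)+\int_{-\sigma}^s\Big[\big(1+Ce^{-|s'|}+C\eta+Cr\big)r+C\eta e^{-|s'|}\Big]ds'. \tag{S7}
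$$

As long as also $\int r\le1$, Gronwall's inequality and $\sigma\le T^2$ give

$$
r(s)\le\eta T^{C_1}e^s \tag{S8}
$$

for some constant $C_1$. Choose $\sigma'=(C_1+1)\ln T$. Then $r$ and $\int r$ are at most $4/T$ up to $s=T-\sigma'$. By continuity, Eq. (S8) holds on that whole interval. This proves (a) for $Z$.

In Steps 2 and 3, all estimates concern $Z$ and hold in $C^{J-8}(\mathcal B)$. By Step 1, the Laplacian terms are $O(\eta)$ in this norm.

**Step 2: the energy left by the pulse.** Since $\dot\rho=O(\eta)$, we have $\rho=1+\tilde O(\eta)$ throughout. The energy obeys

$$
\dot{\mathcal E}=\eta F(Z)+O(\eta^2),\qquad F=\operatorname{Re}\big(-2a^*b\,Da^*+\tfrac12a^{*2}Db\big).
$$

Replacing $Z$ by $P_s$ changes $\int F\,ds$ by $O(\int r)=o(1)$.

Write $P_s=(i\mathsf A,\mathsf B)$, so that $\dot{\mathsf A}=\mathsf{AB}$ and $\dot{\mathsf B}=-\mathsf A^2$. Up to $O(\eta e^{-|s|})$,

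$$
F(P_s)=2\mathsf{AB}\,\nabla^2\mathsf A-\tfrac12\mathsf A^2\nabla^2\mathsf B
=\big(2\mathsf A^2\mathsf B^2+\tfrac12\mathsf A^4\big)\nabla^2\theta+\big(2\mathsf{AB}\ddot{\mathsf A}-\tfrac12\mathsf A^2\ddot{\mathsf B}\big)|\nabla\theta|^2 .
$$

The first bracket has integral $\frac43+\frac23=2$ over the real line. The second is odd in $s+\theta$ and has integral zero. Hence $\mathcal E$ and $h$ are $O(\eta)$ throughout, and

$$
\mathcal E=2\eta\,[R'+o(1)]\qquad\text{for }T/3\le s\le T-\sigma'. \tag{S9}
$$

**Step 3: growth of the next seed.** For $s$ beyond a large constant, $1/p$ is bounded. By Eq. (S8), the norms of $1+p$ and of $|a|^2$ have bounded time integrals there. Equation (S1) gives

$$
\dot q=2uv+O(\eta)=\frac{u^2-v^2}{p}\,q+O(\eta).
$$

At the start of this interval $q=\tilde O(\eta)$ by Eq. (S8), so Gronwall's inequality keeps $q=\tilde O(\eta)$. The atomic equations then reduce to

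$$
\dot u=-pu+\tilde O(\eta),\qquad \dot v=pv+\tilde O(\eta). \tag{S10}
$$

The second gives $v=O(e^{-s})+\tilde O(\eta)$. In particular, $v=\tilde O(\eta)$ at $s=T-\sigma'$.

At $s_1=T/3$ we have $r=\tilde O(\eta^{2/3})=o(e^{-s_1})$. At that time, therefore, $v=2e^{-s_1}[1/\phi+o(1)]$, $p=-1+o(1)$ and $W=o(1)$. Equations (S1) and (S9) give $uv=\eta[R'+o(1)]$, so that

$$
e^{-s}u=\tfrac12\eta\,[R'\phi+o(1)] \tag{S11}
$$

at $s=s_1$. By Eq. (S10),

$$
\frac{d}{ds}(e^{-s}u)=-(1+p)\,e^{-s}u+\tilde O(\eta e^{-s}).
$$

Beyond $s_1$, the norm of $1+p$ has integral $o(1)$, and the forcing has integral $\tilde O(\eta^{4/3})$. Equation (S11) therefore persists up to $s=T-\sigma'$. Since $e^T=4/\eta$, it reads there $u=2e^{-\sigma'}[R'\phi+o(1)]$.

At that time put $\varphi'=e^{\sigma'}u/(1+\sqrt{1-u^2})$. Then $\varphi'\to R'\phi$ and $u=A(e^{-\sigma'}\varphi')$. The bounds on $\rho,v,q$ give $p=-B(e^{-\sigma'}\varphi')+\tilde O(\eta)$. Thus

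$$
\mathcal GZ=P(e^{-\sigma'}\varphi')+\tilde O(\eta).
$$

Because $e^{\sigma'}$ is a power of $T$, the error is $\tilde O(\eta e^{-\sigma'})$. Together with Eq. (S9), this proves (b) for $Z$.

**Step 4: locality.** Extend $z$ periodically to the infinite lattice. Let $\tilde z$ solve Eq. (4) with $\nu'=0$, with initial data equal to $z$ in $\mathcal B$ and to $Z$ outside. Initially $\|\tilde z-Z\|_2=e^{-\sigma}O(\eta^\infty)$. This norm obeys the analogue of Eq. (S7) without forcing. It therefore remains $e^sO(\eta^\infty)=O(\eta^\infty)$.

Let $\mathcal B'$ be a smaller concentric ball, and consider $\sup_xe^{-\operatorname{dist}(x,\ell\mathcal B')}|z_x-\tilde z_x|$. Initially this is at most $T^Ce^{-c\ell}$. Hopping is between nearest neighbors, and both solutions are bounded by $T^C$. The supremum therefore grows at a relative rate at most $T^C$, with a source at most $T^C|\nu'|$. It remains below $(e^{-c\ell}+|\nu'|)\exp(T^C)$, which is $O(\eta^\infty)$ because $\ell=e^{T/2}/2$.

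Hence $z=Z+O(\eta^\infty)$ on $\mathcal B'$, and (a) and (b) hold for $z$. ∎

Step 4 shows that the zero sets of the $\phi_j$, where the fields cease to vary slowly, do not affect the revivals elsewhere.

### D. Reduction of the quantum dynamics

Let $|z\rangle$ be the coherent state centered at $z$. For a Borel set $\mathcal S$ define $\Pi(\mathcal S)=\int_{\mathcal S}|z\rangle\langle z|\,dz$, with $dz$ normalized so that the full integral is the identity. The Husimi distribution of the exact state is $Q_t(\mathcal S)=\langle\Pi(\mathcal S)\rangle_t$.

**Lemma 3.** *For $t\le t_0$, the distribution $Q_t$ differs from the law of $z^0(t)+Y(t)+\zeta'$ by $o(1)$ in total variation. For $t_0\le t\le t_*+T^2$, with $z(t)$ defined by Eq. (S3),*

$$
Q_t(\mathcal S)\le\mathbb P\big[\operatorname{dist}(z(t),\mathcal S)\le\bar n^{-1/20}\big]+o(1). \tag{S12}
$$

*The errors are uniform in $t$ and $\mathcal S$.*

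*Proof.* The Hamiltonian conserves the total atom number, whose sectors are finite-dimensional. All states used below have finite moments of that number, which justifies the differentiations.

Displace the fields by a solution of Eq. (4). The linear terms cancel, and up to a scalar the generator becomes

$$
H_2+\bar n^{-1/2}H_3+\bar n^{-1}H_4 .
$$

Here $H_k$ is normal ordered and of degree $k$ in the $2M$ canonical fluctuation modes $\hat o_i$. Let $\mathcal N=\sum_i\hat o_i^\dagger\hat o_i$.

**Step 1: early times.** Displace by $z^0$, which leaves a linear and a quadratic term proportional to $\nu'$. Let $\Psi_G$ evolve from the vacuum under $H_2$ and the linear term. It is Gaussian, and its Wigner distribution is the law of $Y(t)$. Wick's theorem gives $\langle(\mathcal N+1)^k\rangle\le t_*^Ce^{2kt}$ for $k\le4$.

The omitted terms, applied to $\Psi_G$, therefore have norm at most $t_*^Ce^{3t-t_*}$. By Duhamel's formula, the norm error up to $t_0$ is at most $t_*^Ce^{-t_*/4}$. Passing from the Wigner to the Husimi distribution adds the independent noise $\zeta'$. This proves the first claim. From now on we replace the exact state at $t_0$ by its Gaussian approximation $\Psi$.

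**Step 2: concentration of one coherent state.** Let $G$ be the set of data at $t_0$ whose classical solutions satisfy the first bound of Lemma 1. By Eq. (S2), these solutions obey $\sup_x|z_x|\le CT^d$ up to $t_*+T^2$. Start the quantum evolution from $|z\rangle$ with $z\in G$, and displace by the corresponding classical solution.

Only two parts of the generator change $\mathcal N$. The first is the pair term $\frac12\sum_i(w_i\hat o_i^{\dagger2}+\text{h.c.})$, where

$$
|w_i|\le\Lambda(t):=\sup_x|b_x|+C\eta\sup_x\rho_x,\qquad \int_{t_0}^{t_*+T^2}\Lambda\,dt\le\big[\tfrac34+o(1)\big]t_* . \tag{S13}
$$

By the Cauchy–Schwarz inequality, its block from $\mathcal N=m$ to $m+2$ has norm at most $\frac12\Lambda(m+2M)$. The second is the cubic term. Its block from $m$ to $m+1$ has norm at most $T^C\bar n^{-1/2}(m+1)^{3/2}$.

Set

$$
\beta=100M,\qquad m_*=\bar n^{7/8},\qquad f(m)=\Big(1+\frac{\min(m,m_*)}{\beta^2}\Big)^{\beta}.
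$$

For $k=1,2$, the difference $f(m+k)-f(m)$ vanishes if $m\ge m_*$. Otherwise it is at most $[1+o(1)]\,k\beta f(m)/(\beta^2+m)$. For the sector components $\Psi_m$ of the evolving state, we also have

$$
2f(m)\|\Psi_m\|\|\Psi_{m+k}\|\le f(m)\|\Psi_m\|^2+f(m+k)\|\Psi_{m+k}\|^2 .
$$

Summing over sectors gives

$$
\frac{d}{dt}\langle f(\mathcal N)\rangle\le\beta\Big\{[2+o(1)]\Lambda+T^C\bar n^{-1/16}\Big\}\langle f(\mathcal N)\rangle .
$$

Initially $\langle f\rangle=1$. By Eq. (S13) and Markov's inequality,

$$
\operatorname{Prob}(\mathcal N\ge m_*)\le\big(\beta^2\,\bar n^{-7/8}\,\bar n^{3/4+o(1)}\big)^\beta\le\bar n^{-10M}.
$$

The operator $\Pi$ for the exterior of a ball in canonical coordinates, centered at $z(t)$, is a function of $\mathcal N$. In sector $m$ the squared canonical radius has the Gamma distribution of shape $m+2M$. It exceeds $y$ with probability at most $2^{m+2M}e^{-y/2}$. Hence the Husimi weight at distance greater than $\bar n^{-1/20}$ from $z(t)$ is at most

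$$
\bar n^{-10M}+2^{m_*+2M}e^{-\bar n^{9/10}/4}\le2\bar n^{-10M}. \tag{S14}
$$

**Step 3: superposition.** Let $U$ be the evolution from $t_0$ to $t$. Let $G_1\subset G$ consist of the data with $\operatorname{dist}(z(t),\mathcal S)>\bar n^{-1/20}$. Split $\Psi=\Pi(G_1)\Psi+\Pi(G_1^c)\Psi$.

The set $G$ has $dz$-volume at most $(4\bar n)^{2M}$. Equation (S14) and the Cauchy–Schwarz inequality give

$$
\|\Pi(\mathcal S)^{1/2}U\,\Pi(G_1)\Psi\|\le\sqrt2\,\bar n^{-5M}\int_{G}|\langle z|\Psi\rangle|\,dz\le\sqrt2\,\bar n^{-5M}(4\bar n)^M\to0 .
$$

Since $0\le\Pi\le1$, the other part satisfies

$$
\|\Pi(G_1^c)\Psi\|^2\le\langle\Psi|\Pi(G_1^c)|\Psi\rangle=\mathbb P[z(t_0)\notin G_1].
$$

Lemma 1 gives $\mathbb P[z(t_0)\notin G]\to0$, and Eq. (S12) follows. ∎

### E. Populations and momentum distributions

**The recursion is well defined.** The value $\phi_j(X)$ is a rational function of finitely many derivatives of $\phi_1$ at $X$, homogeneous of degree one. It is not identically zero, since $\phi_1=e^{|X|^2/2d}$ gives $R_j=j$ and $\phi_j=(j-1)!\,\phi_1$. Because $S(K)>0$ everywhere, these derivatives have a nondegenerate joint Gaussian density. Thus $\phi_j(X)$ is almost surely finite and nonzero, and its law has no atoms.

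**Proof of the theorem.** It suffices to treat an arbitrary sequence of $\varepsilon$, times and lattice points, and to pass to subsequences. For (ii) we may assume that $X$ converges and that $s$ converges in $[-\infty,\infty]$. By Skorokhod's representation theorem, we may also assume that the convergence in Lemma 1 is almost sure and that its bounds eventually hold.

Equation (S4) is an entry condition at $\sigma=T^2$, to every order, with $\varphi=\Phi$ and $w=(2\eta e^{-T^2}\Phi',0)$. Its energy is $O(e^{-2T^2})$, so the data are $(\phi_1,0)$. Equation (S2) supplies the global bound required by Lemma 2.

Apply Lemma 2 successively $j$ times, near $0$ and near $X$. This produces the recursion (6). At both points, almost surely,

$$
\mathcal G^{j-1}z\big(t_*+(j-1)T+s\big)-P(e^s\phi_j)\to0\qquad\text{uniformly for }|s|\le T/2. \tag{S15}
$$

For $j\ge2$, times before the $j$th entry are covered by part (a) for the preceding pulse. There both terms in Eq. (S15) tend to $(0,1)$.

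By Eq. (S12) and the portmanteau theorem, the two-site marginal of $Q_t$ has the same limit law as the classical field.

It remains to pass to moments. Translation invariance and number conservation give $\int\rho_x\,dQ_t=1+3/\bar n$ exactly. Since $A^2+B^2=1$, we also have $\rho_x\to1$ in probability. These two facts imply $\rho_x\to1$ in $L^1$, so all first and second moments converge. Normal ordering changes them only by $O(1/\bar n)$. The quantities in Eq. (7) are invariant under $\mathcal G$, so (ii) follows.

For (i), the classical field at a given site is $z^0(t)+o(1)$ in probability. This follows from the bound on $Y$ for $t\le t_0$, from Lemma 1 up to $t_*-T^2$, and from Lemma 2(a) up to $t_*-T/2$. Lemma 3 and the same moment argument complete the proof. ∎

**Every momentum shell is populated.** Equation (7) gives locally uniform convergence of the Fourier transforms of the momentum distributions, including their total masses. The distributions in $K$ therefore converge weakly.

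Fix $s$. Since $\phi_j(0)$ has no atoms, and $A$ and $B$ are at most two-to-one, both $A_j$ and $B_j$ have positive variance. Expand either field in Hermite polynomials of the finitely many derivatives of $\phi_1$ on which it depends. Apart from the condensate at $K=0$, its spectral density is

$$
\sum_{m\ge1}\int|p_m(K_1,\dots,K_m)|^2\;\delta\Big(K-\sum_iK_i\Big)\prod_{i=1}^mS(K_i)\,d^dK_i ,
$$

where the $p_m$ are polynomials, not all zero. This density gives positive weight to every shell of positive volume. Its total mass is the variance, which tends to zero as $s\to\pm\infty$ by dominated convergence. Each shell therefore fills and empties in every cycle, as stated in the main text.
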